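\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[margin=2.2cm, a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}
\numberwithin{thm}{section}
\allowdisplaybreaks

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand\E{\mathbb E}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand{\S}{\mathbb S}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cC}{\mathcal C}

\title{The brightest and darkest lines of a random wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58J50, 35P20, 60G60, 60G70, 60F10}
\keywords{Random waves, filament structure, X-ray transform, log-correlated fields, large deviations}

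\begin{document}

\begin{abstract}
We determine how far the $L^2$ norm of a Gaussian random wave on a unit line segment can deviate from one, uniformly over all segments, in every dimension and for every spectral window $h^\beta$, $0\le\beta\le1$. For arbitrary separated momenta of full density we find the threshold and the exponential rate of the tail up to constants. For isotropic momenta we find both asymptotically. For planar waves with window $h$ the threshold is a constant times $h^{1/2}\log(1/h)$, where the known bound was $h^{1/4-\epsilon}$. This is the only case in which the brightest segment deviates more than the darkest. We show that the cause is a beam running along the segment, and we compute its mass.
\end{abstract}

\maketitle

Berry \cite{Be} proposed random superpositions of plane waves as a model for chaotic eigenfunctions. Plots of these waves in the plane show bright, nearly straight filaments, first reported by O'Connor, Gehlen and Heller \cite{OGH}. This paper asks exactly how bright, and how dark, a line can be.

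We use the model of Tacy \cite{Ta}. Fix $n\ge2$, $0\le\beta\le1$ and $0<c_0\le 1$. For small $h$ let $\Lambda=\{\xi_1,\dots,\xi_N\}$ be a $c_0h$-separated subset of the shell $\{\xi\in\R^n:||\xi|-1|\le h^\beta\}$ with $N\ge c_0h^{\beta-n}$, and put
$$u(x)=N^{-1/2}\sum_{j=1}^N g_je^{\frac ih\ip{x}{\xi_j}},$$
where the $g_j$ are independent standard real Gaussian variables. Let $\Gamma$ be the set of unit segments in the closed unit ball $B_1$. The objects of study are
$$F(\gamma)=\norm{u}_{L^2(\gamma)},\qquad S(m)=\Big\{\sup_{\gamma\in\Gamma}|F(\gamma)-1|\ge m\Big\}.$$
Thus $F^2$ is the X-ray transform of $|u|^2$, and $\E[F(\gamma)^2]=1$. We call $(n,\beta)=(2,1)$ the \emph{critical case}. It is the case of planar monochromatic waves.

Eswarathasan \cite{Es} studied random waves on a fixed submanifold, and Han--Tacy \cite{HT} and de Courcy-Ireland \cite{dCI} proved equidistribution uniformly over small balls. Uniformity over segments is the first main theorem of \cite{Ta}. In the critical case it gives
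\begin{equation}\label{old}
\Pr(S(m))\le\exp(-ch^{-1/2}m^2)\qquad\text{for } h^{1/4-\epsilon}\le m=o(1).
\end{equation}
More recently Gass, Peccati and Stecconi \cite{GPS} showed that the fluctuations of the square of Berry's field, tested against smooth functions, converge to a Gaussian field with covariance a multiple of $|x-y|^{1-n}$. That limit cannot be restricted to a line, so it does not decide the size of $S(m)$.

Our first result gives the correct range of $m$ and the correct exponent, with no further assumption on $\Lambda$. Write $L=\log(1/h)$ and
$$V=\begin{cases}h(1+\beta L)&n=2\\ h&n\ge3,\end{cases}\qquad\qquad
\lambda=\begin{cases}h^{1-\beta/2}&n=2\\ h&n\ge3.\end{cases}$$

\begin{thm}\label{thm:order}
There are $c,C>0$, depending only on $n,\beta,c_0$, such that $\Pr(S(c\sqrt{VL}))\to1$ as $h\to0$, and such that for small $h$ and $C\sqrt{VL}\le m\le1$,
\begin{equation}\label{twosided}
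\exp\Big(-C\min\Big\{\frac{m^2}V,\frac m\lambda\Big\}\Big)\le\Pr(S(m))\le\exp\Big(-c\min\Big\{\frac{m^2}V,\frac m\lambda\Big\}\Big).
\end{equation}
\end{thm}

In the critical case this replaces \eqref{old} by $-\log\Pr(S(m))\asymp h^{-1/2}m$ for $m\ge Ch^{1/2}L$.

\begin{rmk}
Outside the critical case the exponents printed in the arXiv version of \cite[Theorem 0.1]{Ta} are too large: at $m=1/L$ they contradict the lower bound in \eqref{twosided}. The Lipschitz constant of $g\mapsto F(\gamma)$ is $O(\lambda^{1/2})$, so the method of \cite{Ta} gives $\exp(-cm^2/\lambda)$ for $m\ge\lambda^{1/2}h^{-\epsilon}$. Theorem \ref{thm:order} shows that this corrected exponent is sharp if $n\ge3$ or $\beta=0$, and improves it in all other cases.
\end{rmk}

To obtain constants we need the momenta to be evenly distributed. Let $\rho$ be the uniform probability measure on $\Lambda$. If $\beta<1$ let $\rho_0$ be normalised Lebesgue measure on the shell. If $\beta=1$ fix a probability measure $\varpi$ on $[-1,1]$, and let $\rho_0$ be the law of $(1+h\tau)\omega$, where $\tau\sim\varpi$ and $\omega$ is independent and uniform on $\S^{n-1}$. Put $K(x)=\int e^{\frac ih\ip x\xi}d\rho(\xi)$ and define $K_0$ from $\rho_0$ in the same way. We call $\Lambda$ \emph{isotropic} if
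\begin{equation}\label{iso}
\int_\gamma|K-K_0|^2\,dl=o(h)\quad\text{uniformly over unit segments }\gamma\subset B_3.
\end{equation}
Isotropic sets exist for every $(n,\beta)$ (Lemma \ref{lem:examples}). Examples are the points of $h\Z^n$ in the shell when $\beta<1$, and $\lceil6/h\rceil$ equally spaced points on the circle in the critical case.

Let $f$ be the density of one coordinate of a uniform point of $\S^{n-1}$ (of $B_2$ if $\beta=0$), and put
$$v=\begin{cases}\frac{2\beta}\pi\, hL&n=2,\ \beta>0\\[2pt] 2\pi h\int f^2&\text{otherwise,}\end{cases}\qquad\qquad\kappa=\sqrt{\frac h{2\pi}}.$$
In the critical case let $\nu$ be the norm of the operator on $L^2(0,1)$ with kernel $\Psi(s-t)$, where
\begin{equation}\label{Psi}
\Psi(t)=|t|^{-1/2}e^{-\frac{i\pi}4\operatorname{sgn}t}\int e^{i\tau t}d\varpi(\tau).
\end{equation}
We will see that $\nu\ge5/3$. Define
$$m_-=\sqrt{(n-1)vL},\qquad m_+=\begin{cases}\dfrac{(1+\nu)^2}{4\nu}\,m_-&\text{in the critical case}\\[6pt] m_-&\text{otherwise.}\end{cases}$$
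Finally let $\lambda_*$ be the supremum over $\gamma\in\Gamma$ of the norm of the operator on $L^2(\gamma)$ with kernel $K(x-y)$, and put
$$J(x)=\max_{0\le\theta\le1/(2\lambda_*)}(\theta x-\theta^2v).$$
We always have $\lambda_*\asymp\lambda$, and $\lambda_*\sim\nu\kappa$ in the isotropic critical case.

\begin{thm}\label{thm:exact}
Let $\Lambda$ be isotropic. Then, in probability as $h\to0$,
\begin{equation}\label{extremes}
\frac{\sup_\Gamma F-1}{m_+}\to1,\qquad\frac{1-\inf_\Gamma F}{m_-}\to1.
\end{equation}
In particular $\Pr(S(m))\to1$ if $\limsup m/m_+<1$. If $\liminf m/m_+>1$ and $m\to0$, then
\begin{equation}\label{rate}
-\log\Pr(S(m))\sim J(2m)-J(2m_+).
\end{equation}
\end{thm}

For $n\ge3$ or $\beta=0$ the right side of \eqref{rate} is $(m^2-m_+^2)/v$. In the critical case the theorem says
$$\sup_\Gamma F^2-1\sim(\nu+2+\nu^{-1})\kappa L,\qquad1-\inf_\Gamma F^2\sim4\kappa L,\qquad-\log\Pr(S(m))\sim\frac{m-m_+}{\nu\kappa}.$$
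So bright lines are more extreme than dark ones for planar monochromatic waves, and in no other case.

The asymmetry comes from phase space. Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. For a planar segment $\gamma$ with direction $e$ define the \emph{beam along $\gamma$} by
$$u_\gamma(x)=N^{-1/2}\sum_j\chi\Big(\frac{\ip{\xi_j}{e^\perp}}{\sqrt{hL}}\Big)g_je^{\frac ih\ip x{\xi_j}}.$$
It contains only the momenta within an angle $O(\sqrt{hL})$ of $\pm e$. For fixed $\gamma$ its expected mass on $\gamma$ is $O(\sqrt{hL})=o(\kappa L)$.

\begin{thm}\label{thm:beam}
In the isotropic critical case let $\gamma_+,\gamma_-\in\Gamma$ be any random segments with $(F(\gamma_\pm)-1)/m_\pm\to\pm1$ in probability. Then, in probability,
$$\frac{\norm{u_{\gamma_+}}^2_{L^2(\gamma_+)}}{\kappa L}\to\nu-\frac1\nu,\qquad\frac{\norm{u_{\gamma_-}}^2_{L^2(\gamma_-)}}{\kappa L}\to0.$$
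\end{thm}

Thus every nearly brightest segment owes the fraction $(\nu-1)/(\nu+1)\ge1/4$ of its excess mass to its own beam. For these segments this gives a precise form of the suggestion, made in \cite{OGH} and \cite{Ta}, that filaments reflect concentration in phase space.

\begin{rmk}
Real coefficients force $u(-x)=\overline{u(x)}$. The limits \eqref{extremes} are not caused by this symmetry, since they are already attained on segments far from the origin (Proposition \ref{prop:lower}). The lower bound on $\Pr(S(m))$ in \eqref{rate} does use segments centred at the origin. All our results are to leading order. We do not claim \eqref{iso} for the square lattice when $\beta=1$.
\end{rmk}

The proofs treat $F^2-1$ as a quadratic form in the coefficients. For $n=2$, $\beta>0$ it is a log-correlated field on the space of lines. Outside the critical case its extremes agree with those of a Gaussian field. In the critical case the beam adds a term with exponential tails, which varies at the scale $h^{1/2}$, halfway through the logarithmic range of scales. The coarse scales and the beam then contribute $\nu+\nu^{-1}$, and the fine scales contribute $2$. Our treatment of the scales adapts the analysis of generalised random energy models and of scale-dependent free fields \cite{BK,AO}.

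All $o(\cdot)$ terms are as $h\to0$ and are uniform in the segments. ``With high probability'' means with probability tending to one.

\section{Concentration of quadratic forms}\label{sec:conc}

Let $g=(g_1,\dots,g_N)$. For a real matrix $A$ put $Q_A=\ip g{Ag}-\Tr A$. We write $\norm A$ for the operator norm and $\norm A_p$ for the Schatten norms. The first lemma is standard (see \cite{La} for much more).

\begin{lemma}\label{lem:quad}
Let $A$ be real and symmetric, and let $\eta>0$.
\begin{enumerate}[(i)]
\item If $2A\le1-\eta$ then $\log\E e^{Q_A}\le\Tr A^2+C_\eta\norm A_3^3$.
\item $\Pr\{|Q_A|\ge x\}\le2\exp(-c\min\{x^2/\norm A_2^2,\,x/\norm A\})$.
\item If $A\ge0$ and $p\ge1$ then $\Pr\{|Q_A|\ge c(\sqrt p\norm A_2+p\norm A)\}\ge e^{-Cp}$.
\end{enumerate}
\end{lemma}

\begin{proof}
An eigenvalue $a$ contributes $-a-\frac12\log(1-2a)\le a^2+C_\eta|a|^3$ to $\log\E e^{Q_A}$. This gives (i), and (ii) follows by applying (i) to $\pm\theta A$ with $\theta\le1/(4\norm A)$. In (iii) we may take $p$ to be an even integer. Put $R=\sqrt p\norm A_2+p\norm A$. The cumulants $c_k=2^{k-1}(k-1)!\Tr A^k$, $k\ge2$, are non-negative, so $\E Q_A^p\ge\max\{(p-1)!!\,c_2^{p/2},c_p\}\ge(cR)^p$. By (ii), $\E Q_A^{2p}\le(CR)^{2p}$. Now apply the Paley--Zygmund inequality to $Q_A^p$.
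\end{proof}

For a family of at most $h^{-C}$ real matrices, (ii) applied to the symmetric parts gives
\begin{equation}\label{max}
\E\max_i|Q_{A_i}|\lesssim\sqrt L\max_i\norm{A_i}_2+L\max_i\norm{A_i}.
\end{equation}
If the $A_i$ are symmetric, the Gaussian Poincar\'e inequality and \eqref{max} for $A_i^2$ give
\begin{equation}\label{var}
\operatorname{Var}\big(\max_iQ_{A_i}\big)\le4\,\E\max_i|A_ig|^2\lesssim\max_i\norm{A_i}_2^2+L\max_i\norm{A_i}^2.
\end{equation}

Next we replace part of a quadratic form by an independent Gaussian variable. The argument is the interpolation of \cite{Ch,NPV,Ko}, with one part of the form left in place.

\begin{lemma}\label{lem:compare}
Let $B_i,H_i$, $1\le i\le M$, be real symmetric matrices. Let $G$ be a centred Gaussian vector, independent of $g$, with covariance $2\Tr H_iH_j$. Then
$$\Big|\E\max_i(Q_{B_i}+Q_{H_i})-\E\max_i(Q_{B_i}+G_i)\Big|\le C\sqrt{\Delta\log M},$$
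where $\Delta=\E\max_{i,j}\big(|Q_{H_iH_j}|+|\ip{H_ig}{B_jg}|\big)$.
\end{lemma}

\begin{proof}
The function $\Phi(z)=\alpha^{-1}\log\sum e^{\alpha z_i}$ is within $\alpha^{-1}\log M$ of $\max z_i$, and $\sum_{i,j}|\partial_{ij}\Phi|\le2\alpha$. Put $\phi(t)=\E\Phi(Q_B+Q_H\sin t+G\cos t)$. Gaussian integration by parts gives $\E[Q_{H_i}\psi(g)]=\E\ip{H_ig}{\nabla\psi(g)}$. Integrating by parts in $G$ as well,
$$\phi'(t)=2\cos t\sum_{i,j}\E\Big[\partial_{ij}\Phi\cdot\big(\ip{H_ig}{B_jg}+Q_{H_iH_j}\sin t\big)\Big].$$
Hence $|\phi(\pi/2)-\phi(0)|\le4\alpha\Delta$. Optimise in $\alpha$.
\end{proof}

We will use the Sudakov--Fernique inequality: if two centred Gaussian vectors satisfy $\E(Z_y-Z_{y'})^2\ge\E(Z'_y-Z'_{y'})^2$ for all $y,y'$, then $\E\max Z\ge\E\max Z'$.

\begin{lemma}\label{lem:tree}
Fix integers $D\ge1$, $k\ge2$ and $0<c\le1$. There is a set $Y\subset[0,c]^D$ of at most $h^{-D}$ points, mutually at least $\frac12h^{1-1/k}$ apart, with the following property. Let $q\ge0$ be a fixed step function on $[0,1]$. Let $Z$ be a centred Gaussian field on $Y$ such that, for each fixed $t\in(0,1)$,
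$$\E(Z_y-Z_{y'})^2\ge2\int_t^1q^2-o(1)\quad\text{uniformly for }|y-y'|\ge\tfrac12h^t.$$
Then $\E\max_YZ\ge\sqrt{2DL}\,\big(\int_{1/k}^1q-o(1)\big)$.
\end{lemma}

\begin{proof}
Let $M=\lfloor ch^{-1/k}/8\rfloor$ and let $Y$ consist of the points $y=\sum_{j=1}^{k-1}h^{j/k}z_j$ with digits $z_j\in\{0,\dots,M-1\}^D$. Two points whose digits first differ in place $j$ are at least $\frac12h^{j/k}$ apart. Put
$$Z'_y=\sum_{j=1}^{k-1}s_j\,\zeta(z_1,\dots,z_j),\qquad s_j^2=\int_{j/k}^{(j+1)/k}q^2,$$
with independent standard Gaussians $\zeta(\cdot)$. For two such points $\E(Z'_y-Z'_{y'})^2=2\int_{j/k}^1q^2$. The increments of $Z$ dominate these once we add independent Gaussians of variance $o(1)$, which changes $\E\max Z$ by $o(\sqrt L)$. So $\E\max Z\ge\E\max Z'-o(\sqrt L)$. Choosing the digits greedily gives $\E\max Z'\ge(1-o(1))\sqrt{2DL/k}\sum s_j$. Finally $s_j/\sqrt k\ge\int_{j/k}^{(j+1)/k}q$ by Cauchy--Schwarz.
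\end{proof}

\section{The X-ray transform for arbitrary momenta}\label{sec:xray}

In this section we prove Theorem \ref{thm:order}. The deterministic estimates used here and below are proved in Section \ref{sec:tech}.

For a segment $\gamma$ let $M_\gamma\ge0$ be the Hermitian matrix with entries $N^{-1}\int_\gamma e^{\frac ih\ip x{\xi_k-\xi_j}}dl$. For unit segments
$$X_\gamma:=F(\gamma)^2-1=Q_{A_\gamma},\qquad A_\gamma=\operatorname{Re}M_\gamma=\tfrac12(M_\gamma+M_{-\gamma}).$$
The covariance of $X$ is
\begin{equation}\label{cov}
2\Tr A_\gamma A_{\gamma'}=\cC(\gamma,\gamma')+\cC(\gamma,-\gamma'),\qquad\cC(\gamma,\gamma')=\Tr M_\gamma M_{\gamma'}=\int_\gamma\int_{\gamma'}|K(x-y)|^2.
\end{equation}
Lemma \ref{lem:size} gives $\norm{A_\gamma}\lesssim\lambda$ and $\norm{A_\gamma}_2^2\lesssim V$. Note that $\lambda^2L\lesssim V$, and that outside the critical case $\lambda^2L\lesssim h^cV$ for some $c>0$.

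If $n=2$ and $\beta>0$, let $\chi_\gamma$ be the diagonal matrix with entries $\chi(\ip{\xi_j}{e^\perp}/\sqrt{h^\beta L})$, where $e$ is the direction of $\gamma$. Put
$$P_\gamma=\chi_\gamma M_\gamma\chi_\gamma,\qquad B_\gamma=\operatorname{Re}P_\gamma=\tfrac12(P_\gamma+P_{-\gamma})\ge0,\qquad H_\gamma=A_\gamma-B_\gamma.$$
In the critical case $\ip g{B_\gamma g}=\norm{u_\gamma}^2_{L^2(\gamma)}$. By Lemma \ref{lem:size},
\begin{equation}\label{BH}
\norm{B_\gamma}\lesssim\lambda,\qquad\Tr B_\gamma\lesssim\sqrt{h^\beta L},\qquad\norm{B_\gamma}_2^2\lesssim hL^{1/2},\qquad\norm{H_\gamma}\lesssim\lambda L^{-1/4}.
\end{equation}
Consequently, for $W=sB+H$ with $s$ fixed,
\begin{equation}\label{W}
\Tr W_\gamma W_{\gamma'}=\Tr A_\gamma A_{\gamma'}+o(V),\qquad\norm{W_\gamma}_3^3=o(\lambda V).
\end{equation}

As in \cite{HT,dCI,Ta} we pass to a grid. Let $\Gamma_1\subset\Gamma$ be an $h^{n+3}$-net, with respect to the endpoints, having at most $h^{-C}$ elements. Let $W$ be $A$, $B$ or $H$. By Lemma \ref{lem:cont}, moving $\gamma$ to the nearest element of $\Gamma_1$ changes $Q_{W_\gamma}$ by $O(h^{n+2}(|g|^2+N))$. This is at most $h$ outside an event of probability $\exp(-h^{-2})$. Both errors are negligible throughout the paper, so upper bounds need only be proved on $\Gamma_1$.

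\begin{prop}\label{prop:gauss}
Let $Y\subset\Gamma$ have at most $h^{-C}$ elements. Let $G$ be a centred Gaussian field independent of $g$, with covariance $2\Tr H_\gamma H_{\gamma'}$ in the critical case and $2\Tr A_\gamma A_{\gamma'}$ otherwise. Then $\max_Y(\pm X)$ has variance $O(V)$, and
$$\E\max_Y(\pm X)=o(\sqrt{VL})+\begin{cases}\E\max_Y(\pm Q_{B_\gamma}+G_\gamma)&\text{in the critical case}\\ \E\max_YG_\gamma&\text{otherwise.}\end{cases}$$
\end{prop}

\begin{proof}
The variance bound is \eqref{var}. For the mean we need $\Delta=o(V)$ in Lemma \ref{lem:compare}. Outside the critical case use the matrices $0$ and $\pm A_\gamma$. Then \eqref{max} gives $\Delta\lesssim\lambda\sqrt{VL}+\lambda^2L=o(V)$. In the critical case use $\pm B_\gamma$ and $\pm H_\gamma$. By \eqref{BH} the products $H_\gamma H_{\gamma'}$ and $H_\gamma B_{\gamma'}$ have operator norm $O(hL^{-1/4})$ and Hilbert--Schmidt norm $O(hL^{1/4})$, and $|\Tr H_\gamma B_{\gamma'}|\lesssim hL^{1/4}$. So $\Delta\lesssim hL^{3/4}$.
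\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
If $|F(\gamma)-1|\ge m$ then $|X_\gamma|\ge m$. For $m\ge C\sqrt{VL}$ the minimum in \eqref{twosided} is at least a large multiple of $L$. The upper bound therefore follows from Lemma \ref{lem:quad}(ii) and a union bound over $\Gamma_1$.

Choose a segment at random as in Lemma \ref{lem:average}. By that lemma and Lemma \ref{lem:size}, each of the properties $\norm{A_\gamma}_2^2\gtrsim V$ and $\norm{A_\gamma}\gtrsim\lambda$ holds for a proportion of segments bounded away from zero. Apply Lemma \ref{lem:quad}(iii) to a segment of the first kind with $p\asymp m^2/V$, or to one of the second kind with $p\asymp m/\lambda$. Since $|X_\gamma|\ge3m$ implies $|F(\gamma)-1|\ge m$, we obtain the lower bound in \eqref{twosided}.

By the variance bound in Proposition \ref{prop:gauss}, it remains to find $Y$ with $\E\max_YX\gtrsim\sqrt{VL}$. We use the fact, also in Lemma \ref{lem:average}, that the average of $A_\gamma$ is at most $C/N$.

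Outside the critical case $a=(n-\beta-1)/2$ is positive. For fixed $\gamma'$, Markov's inequality gives $\Tr A_\gamma A_{\gamma'}\le h^{1+a}$ for all but a proportion $O(h^a)$ of $\gamma$. So we can select successively $\asymp h^{-a}$ segments with variances $\gtrsim V$ and mutual covariances $o(V)$. Comparison with independent variables gives $\E\max_YG\gtrsim\sqrt{VL}$.

In the critical case consider the segments with $\norm{A_\gamma}\gtrsim\kappa$, so that $\norm{B_\gamma}\gtrsim\kappa$. Here and below $f_\gamma$ denotes a real unit eigenvector of $B_\gamma$ with eigenvalue $\norm{B_\gamma}$. For fixed $\gamma'$ and all but a proportion $O(h^{1/4})$ of $\gamma$,
$$\norm{B_\gamma}\ip{f_\gamma}{f_{\gamma'}}^2\le\ip{f_{\gamma'}}{B_\gamma f_{\gamma'}}\le h^{3/4}+\norm{H_\gamma}=o(\kappa).$$
So we can select $\asymp h^{-1/4}$ such segments with $\ip{f_\gamma}{f_{\gamma'}}=o(1)$. By Jensen's inequality and \eqref{BH},
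$$\E\max_Y(Q_{B_\gamma}+G_\gamma)\ge\E\max_YQ_{B_\gamma}\ge c\kappa\,\E\max_Y\ip g{f_\gamma}^2-o(\kappa L)\gtrsim\kappa L.\qedhere$$
\end{proof}

\section{The extreme segments}\label{sec:extreme}

In this section and the next two, $\Lambda$ is isotropic. Put $x_\pm=2m_\pm$. We prove that $\sup(\pm X)/x_\pm\to1$ in probability, which is equivalent to \eqref{extremes}. For $n=2$, $\beta>0$ we have $v=4\beta\kappa^2L$. In the critical case put
$$\mu(s)=s\nu+2+\frac1{s\nu},\qquad\text{so that}\quad x_+=\mu(1)\kappa L,\quad x_-=4\kappa L.$$
We label a planar segment by $(\varphi,p,I)$, where $I$ is a unit interval, $e=(\cos\varphi,\sin\varphi)$ and $\gamma=\{pe^\perp+te:t\in I\}$. Then $-\gamma=(\varphi,-p,-I)$. For two segments with $|\varphi-\varphi'|\le1$ we put $d=|\varphi-\varphi'|+|p-p'|$.

\begin{prop}\label{prop:upper}
Fix $y\ge0$ and $\eta>0$. The following hold outside an event of probability $o(h^y)$.
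\begin{enumerate}[(i)]
\item Outside the critical case, $\sup_\Gamma|X|\le2\sqrt{(n-1+y+\eta)vL}$.
\item In the critical case the same bound holds for $\sup_\Gamma(-Q_{H_\gamma})$ and $\sup_\Gamma(-X)$.
\item In the critical case, for fixed $s>1/\nu$,
$$\sup_\Gamma(sQ_{B_\gamma}+Q_{H_\gamma})\le(\mu(s)+2s\nu y+\eta)\kappa L.$$
\end{enumerate}
\end{prop}

\begin{proof}
In the critical case $-X_\gamma\le-Q_{H_\gamma}+\Tr B_\gamma$ and $\Tr B_\gamma=o(\kappa L)$. So it suffices to bound $\sup Q_{W_\gamma}$, where $W=\pm A$ in (i), $W=-H$ in (ii) and $W=sB+H$ in (iii).

Let $\epsilon=1/(2k)$ with $k$ a large integer. Suppose that each $\gamma\in\Gamma_1$ is slid along its line by $O(h^\epsilon)$ and then moved by $O(h^{1+\epsilon})$, or that $W_\gamma$ is replaced by an average over such segments. By Lemma \ref{lem:cont}, $W_\gamma$ changes by $O(h^{\epsilon/2}\sqrt V)$ in Hilbert--Schmidt norm. By Lemma \ref{lem:quad}(ii), outside an event of probability $O(h^\infty)$ no $Q_{W_\gamma}$ changes by more than $\sqrt V$. Such replacements are therefore harmless.

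\emph{The case $n\ge3$ or $\beta=0$.} After a replacement we have $O(h^{-2(n-1)-C\epsilon})$ segments. Of these, $O(h^{-(n-1)-C\epsilon})$ lie on lines passing within $h^{1-\epsilon}$ of the origin. Put $b=2$ for these and $b=1$ for the rest. By \eqref{cov}, Lemma \ref{lem:cov}(i) and Cauchy--Schwarz, $2\Tr A_\gamma^2\le(b+o(1))v$. Let $x$ be the bound in (i) and $\theta=x/(bv)$, so that $\theta\lambda\to0$. Lemma \ref{lem:quad}(i) for $\pm\theta A_\gamma$ gives
$$\Pr\{|X_\gamma|\ge(1-o(1))x\}\le h^{\frac2b(n-1+y+\eta)-o(1)}.$$
A union bound finishes this case if $\epsilon$ is small.

\emph{The case $n=2$, $\beta>0$.} We may restrict $\varphi$ to an interval of length one with integer endpoints. Put $r=2k+1$. For $0\le j\le r$ let $\delta_j$ be the power of two in $(\frac12h^{j\epsilon},h^{j\epsilon}]$. Given $\gamma=(\varphi,p,I)$, round $I$ to an interval $I^*$ with left endpoint in $h^\epsilon\Z$. For $j\ge1$ let $D_j$ be the dyadic square of side $\delta_j$ containing $(\varphi,p)$, and let $W_j$ be the average of $W_{(\varphi',p',I^*)}$ over $D_j$. Put $W_0=0$. It is enough to bound $Q_{W_r}$.

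Let $a$ be the number of squares $D_1,\dots,D_r$ whose closure meets $\{p=0\}$. For $j>a$ we have $\delta_{a+1}\le|p|\le\delta_a$ on $D_j$. Put $\psi_i=4(\min\{i\epsilon,1\}-1+\beta)_+$. We claim that for $i\le j$ and small $h$,
\begin{equation}\label{levels}
2\Tr W_iW_j=\kappa^2L\big(\psi_i+|I^*\cap(-I^*)|\,\psi_{\min\{i,a\}}+O(\epsilon)\big).
\end{equation}
To see this, use \eqref{cov}, \eqref{W} and Lemma \ref{lem:cov}(ii), and average over $D_i\times D_j$. For the pair $(\gamma,\gamma')$ we have $|\varphi-\varphi'|\le d\le3\delta_i$, so $|\log(d/\delta_i)|$ has average $O(1)$. The same holds for $(\gamma,-\gamma')$ if $i\le a$. If $i>a$, that pair has $\delta_{a+1}\le d\le3\delta_a$. This proves \eqref{levels}.

Put $b_i=2$ for $i\le a+2$ and $b_i=1$ otherwise. We will choose $0<\vartheta_1\le\dots\le\vartheta_r$, bounded above and below independently of $\epsilon$. Then $\theta_i=\vartheta_i/b_i$ is non-decreasing. Define
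$$T_j=\kappa^{-1}\sum_{i=1}^j\theta_i(W_i-W_{i-1})=\kappa^{-1}\Big(\theta_jW_j-\sum_{1\le i<j}(\theta_{i+1}-\theta_i)W_i\Big).$$
The coefficients in the last bracket have absolute sum at most $2\theta_j$. So \eqref{W} and \eqref{levels} give
$$\norm{T_j}_3^3=o(L),\qquad\Tr T_j^2\le L\Big(\frac12\sum_{i\le j}b_i\theta_i^2(\psi_i-\psi_{i-1})+C\epsilon\Big).$$
For given $a$ the matrix $T_j$ is determined by $(I^*,D_j)$. The number of these pairs is
$$O\big(h^{-\epsilon}\delta_j^{-2}\delta_{\min\{j,a\}}\big)\lesssim\exp\Big(L\sum_{i\le j}\frac{2\epsilon}{b_i}+3\epsilon L\Big).$$
Suppose for the moment that
\begin{equation}\label{admissible}
2T_j\le1-\epsilon/2\qquad\text{for all }j.
\end{equation}
By Lemma \ref{lem:quad}(i) and a union bound, outside an event of probability $o(h^y)$ we have, for all $\gamma$ and $j$,
$$Q_{T_j}\le L\Big(y+C\epsilon+\sum_{i\le j}\Big[\frac{2\epsilon}{b_i}+\frac12b_i\theta_i^2(\psi_i-\psi_{i-1})\Big]\Big).$$
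With the convention $\theta_{r+1}^{-1}=0$ we have $W_r=\kappa\sum_j(\theta_j^{-1}-\theta_{j+1}^{-1})T_j$, and these weights are non-negative. Summing, and using $\theta_1=\vartheta_1/2$, we obtain
\begin{equation}\label{grem}
\frac{Q_{W_r}}{\kappa L}\le\frac{2y}{\vartheta_1}+\sum_{i=1}^r\Big[\frac{2\epsilon}{\vartheta_i}+\frac{\vartheta_i}2(\psi_i-\psi_{i-1})\Big]+C\epsilon.
\end{equation}
The right side does not depend on $a$.

In (i) and (ii) we have $\norm{W_\gamma}=o(\kappa)$, so \eqref{admissible} holds. Taking all $\vartheta_i$ equal to $\sqrt{(1+y)/\beta}$ makes the right side of \eqref{grem} equal to $4\sqrt{\beta(1+y)}+O(\epsilon)$, as required.

In (iii) take $\vartheta_i=(1-\epsilon)/(s\nu)$ for $i\le k+1$ and $\vartheta_i=1$ afterwards. The right side of \eqref{grem} is then $2s\nu y+\mu(s)+O(\epsilon)$, and it remains to check \eqref{admissible}. Let $B_i$ denote the averages of $B$. The contribution of $H$ to $T_j$ has norm $o(1)$. For $i>k+1$ we have $\norm{B_i-B_{i-1}}=o(\kappa)$ by Lemma \ref{lem:beam}(ii). Since $B_i\ge0$, it follows that
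$$T_j\le\kappa^{-1}s\,\theta_{j'}B_{j'}+o(1),\qquad j'=\min\{j,k+1\}.$$
If $b_{j'}=2$ we use $\norm{B_{j'}}\le(\nu+o(1))\kappa$, from Lemma \ref{lem:beam}(i). If $b_{j'}=1$ then $a+1\le k-1$, so $|p|\ge\frac12h^{1/2-\epsilon}$ on $D_{j'}$, and Lemma \ref{lem:beam}(iv) gives $\norm{B_{j'}}\le(\nu/2+o(1))\kappa$. In both cases $2T_j\le1-\epsilon+o(1)$.
\end{proof}

For the lower bounds we use two families of segments. On the line through $(0,w)\in\R\times\R^{n-1}$ parallel to $(1,z)$, take the unit segment centred at the point nearest the origin. Fix a small $c>0$ and let $z\in[0,c]^{n-1}$. The family $\mathcal F_1$ has $w\in[c,2c]^{n-1}$ and stays away from the origin. The family $\mathcal F_2$ has $w=0$, so that $\gamma=-\gamma$, $A_\gamma=M_\gamma$ and $B_\gamma=P_\gamma$. Thus $\mathcal F_b$ is parametrised by a cube of dimension $D=2(n-1)/b$. By \eqref{cov} and Lemma \ref{lem:cov}, on $\mathcal F_b$ we have
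\begin{equation}\label{family}
2\Tr A_\gamma A_{\gamma'}=b\,\cC(\gamma,\gamma')+o(v),\qquad\cC(\gamma,\gamma)=(1+o(1))v.
\end{equation}
Since $(t-1+\beta)_+\le\beta t$, the same lemma gives, for fixed $t\in(0,1)$,
\begin{equation}\label{decorr}
\cC(\gamma,\gamma')\le(t+o(1))v\quad\text{if the parameters of }\gamma,\gamma'\text{ are at least }\tfrac12h^t\text{ apart.}
\end{equation}

\begin{prop}\label{prop:lower}
Let $\eta>0$ and $b\in\{1,2\}$. Let $Y\subset\mathcal F_b$ be the set given by Lemma \ref{lem:tree}, with $k$ large enough. Then $\max_Y(\pm X)\ge(1-\eta)x_\pm$ with high probability.
\end{prop}

\begin{proof}
By Proposition \ref{prop:gauss} it suffices to bound the expectations appearing there. By \eqref{family} and \eqref{decorr}, together with \eqref{W} in the critical case, Lemma \ref{lem:tree} applies to $G/\sqrt{bv}$ with $q=1$. Since $\sqrt{2DL\,bv}=x_-$,
$$\E\max_YG\ge(1-1/k-o(1))x_-.$$
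This settles every non-critical case. It also settles $-X$ in the critical case, because $\E\max(-Q_B+G)\ge\E\max G$ by Jensen's inequality.

Now consider $+X$ in the critical case. By Lemma \ref{lem:beam}, $\norm{B_\gamma}=(b\nu/2+o(1))\kappa$ on $\mathcal F_b$. If the parameters of $\gamma,\gamma'$ are at least $\frac12h^t$ apart with $t<1/2$, the same lemma gives $\norm{B_\gamma B_{\gamma'}}=o(\kappa^2)$, and hence $\ip{f_\gamma}{f_{\gamma'}}=o(1)$. Put
$$\zeta_\gamma=\ip g{f_\gamma},\qquad Z_\gamma=\frac{G_\gamma}{\sqrt{bv}}+\sigma\zeta_\gamma,\qquad2\sigma^2=\nu^2-1.$$
At separation at least $\frac12h^t$ the increments of $Z$ have variance at least $2(1-t)+2\sigma^2\mathbf 1_{t<1/2}-o(1)$. So Lemma \ref{lem:tree} applies with $q=\nu$ on $[0,\frac12)$ and $q=1$ on $[\frac12,1]$. Completing the square gives $\frac{b\nu}2\zeta^2\ge2\sigma\sqrt{bL}\,\zeta-2\sigma^2L/\nu$. As $\sqrt{bv}=2\kappa\sqrt{bL}$ and $\ip g{B_\gamma g}\ge\norm{B_\gamma}\zeta_\gamma^2$, we get
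$$Q_{B_\gamma}+G_\gamma\ge\sqrt{bv}\,Z_\gamma-(\nu-\nu^{-1})\kappa L-o(\kappa)(\zeta_\gamma^2+L).$$
Since $\E\max_Y\zeta_\gamma^2\lesssim L$,
$$\frac{\E\max_Y(Q_{B_\gamma}+G_\gamma)}{\kappa L}\ge4\Big(\frac{\nu+1}2-\frac\nu k\Big)-\Big(\nu-\frac1\nu\Big)-o(1)=\mu(1)-\frac{4\nu}k-o(1).\qedhere$$
\end{proof}

Proposition \ref{prop:upper} with $y=0$, $s=1$, and Proposition \ref{prop:lower} together prove \eqref{extremes}.

\section{The size of the exception set}\label{sec:tail}

We now prove \eqref{rate}. The function $J$ equals $x^2/(4v)$ for $0\le x\le v/\lambda_*$ and is affine with slope $1/(2\lambda_*)$ afterwards. It is convex, and $J(tx)\le t^2J(x)$ for $t\ge1$. So when $\liminf x/x_+>1$, multiplying $x$ by $1+O(\eta)$ multiplies $J(x)-J(x_+)$ by $1+O(\eta)$. Since $|(1\pm m)^2-1|\sim2m$, it suffices to estimate $\Pr\{\sup|X|\ge x\}$ for $x=2m$, and we may lose factors $1+O(\eta)$ in $x$ and in the exponent, with $\eta$ arbitrarily small. Passing to a subsequence we assume that $x/x_+$ has a limit in $(1,\infty]$.

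\begin{proof}[Proof of \eqref{rate} when $x/x_+\to\infty$]
Here $J(x)/L\to\infty$ and $J(x_+)=O(L)$, so the size of $\Gamma_1$ is immaterial and it is enough to treat single segments. The maximum defining $J(x)$ is attained at $\theta_0=\min\{x/(2v),1/(2\lambda_*)\}$. Put $\theta=(1-\eta)\theta_0$. Then
\begin{equation}\label{cubic}
\theta\norm{A_\gamma}_3^3=o(v).
\end{equation}
For $n=2$, $\beta>0$ this follows from \eqref{W}, and otherwise from $\theta\lambda\lesssim x\to0$. We also have $\norm{A_\gamma}\le\lambda_*$ and $\Tr A_\gamma^2\le\cC(\gamma,\gamma)\sim v$. So Lemma \ref{lem:quad}(i) gives
$$\Pr\{|X_\gamma|\ge x\}\le2e^{-\theta x+(1+o(1))\theta^2v}\le2e^{-(1-\eta-o(1))J(x)}.$$

For the lower bound, note that the spectrum of $M_\gamma$ is unchanged by translating $\gamma$. So some $\gamma$ centred at the origin has $\norm{A_\gamma}=\lambda_*$ and $\Tr A_\gamma^2\sim v$. Diagonalise to write $X_\gamma=\lambda_*(\zeta^2-1)+X'$, where $X'=\sum a_i(\zeta_i^2-1)$ is independent of $\zeta$. As $\lambda_*^2=o(v)$ we have $\sum a_i^2\sim v$.

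Tilt the law of $X'$ by $e^{\theta X'}$. By \eqref{cubic}, $\log\E e^{\theta X'}\sim\theta^2v$ and the tilted mean is $\sum2\theta a_i^2/(1-2\theta a_i)\sim2\theta v$. The tilted variance is $O_\eta(v)$, and $\theta^2v\gtrsim L$. Chebyshev's inequality under the tilted law therefore gives
$$\Pr\{X'\ge(1-2\eta)2\theta_0v\}\ge e^{-(1+o(1))\theta_0^2v}.$$
Put $x_1=x-2\theta_0v\ge0$, so that $J(x)=\theta_0^2v+x_1/(2\lambda_*)$. The event $\lambda_*(\zeta^2-1)\ge x_1$ has probability at least $c_\eta e^{-(1+\eta)x_1/(2\lambda_*)}$. Hence $\Pr\{X_\gamma\ge(1-2\eta)x\}\ge e^{-(1+2\eta)J(x)}$.
\end{proof}

\begin{proof}[Proof of \eqref{rate} when $x/x_+$ is bounded]
Outside the critical case $x=o(v/\lambda_*)$, so $J(x)-J(x_+)=(x^2-x_+^2)/(4v)$. In the critical case $x_+>v/\lambda_*$, so $J(x)-J(x_+)\sim(x-x_+)/(2\nu\kappa)$. The upper bound on the probability is now Proposition \ref{prop:upper} with $s=1$. For $-X$ in the critical case we use $4\sqrt{1+y}\le\mu(1)+2\nu y$.

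For the lower bound we take a typical wave and make its brightest segment brighter. Let $Y\subset\mathcal F_2$ be as in Proposition \ref{prop:lower}. The event $\Omega=\{|\max_YX-x_+|\le\eta x_+\}$ has high probability. Ties for the maximiser are broken by a fixed ordering of $Y$.

\emph{The non-critical case.} By \eqref{max} we may add to $\Omega$ the condition that $|Q_{A_\gamma A_{\gamma'}}|\le v/L$ for all $\gamma,\gamma'\in Y$. Let $\Omega_\gamma$ be the part of $\Omega$ on which $\gamma$ is the maximiser. Put $\theta=(x-x_+)/(2v)$, so that $\theta\lambda\to0$, and map $g\in\Omega_\gamma$ to $g'=(1+\theta A_\gamma)g$. For $\gamma'\in Y$,
$$X_{\gamma'}(g')-X_{\gamma'}(g)=2\theta\ip{A_\gamma g}{A_{\gamma'}g}+\theta^2\ip{A_\gamma g}{A_{\gamma'}A_\gamma g}=2\theta\,\cC(\gamma,\gamma')+o(\theta v).$$
Thus $X_\gamma(g')\ge x-2\eta x_+$. By \eqref{decorr} with $t=1-1/k$, the segment $\gamma$ is the unique maximiser at $g'$. So the images of the sets $\Omega_\gamma$ are disjoint. The logarithm of the factor by which the map changes Gaussian measure is
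\begin{align*}
\log\det(1+\theta A_\gamma)-\theta\ip g{A_\gamma g}-\tfrac12\theta^2|A_\gamma g|^2&\ge-\theta X_\gamma(g)-(1+o(1))\theta^2v\\
&\ge-\frac{x^2-x_+^2}{4v}-C\eta L.
\end{align*}
Summing over $\gamma$ gives the lower bound.

\emph{The critical case.} Divide the directions into arcs $T$ of length $h^{1/2+\eta}$. For each arc containing the direction of a segment of $Y$, let $f_T$ be the vector $f_\gamma$ of one such segment. Call $\gamma\in Y$ far from $T$ if its direction is at least $h^{1/2-\eta}$ from $T$. By Lemma \ref{lem:beam} and \eqref{BH},
\begin{equation}\label{eigen}
|A_\gamma f_T-\nu\kappa f_T|=o(\kappa)\quad(\gamma\in T),\qquad|A_\gamma f_T|=o(\kappa)\quad(\gamma\text{ far from }T).
\end{equation}
We add to $\Omega$ the condition that $|\ip gw|\le C\sqrt L|w|$ whenever $w$ is some $f_T$ or one of the vectors in \eqref{eigen}. There are only polynomially many of these, so $\Omega$ still has high probability. By the symmetry $g\mapsto-g$ there is an integer $0\le l\le C\sqrt L$ such that the disjoint events
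$$\Omega_T=\Omega\cap\{\text{the maximiser lies in }T,\ l\le\ip g{f_T}\le l+1\}$$
have total probability $\gtrsim L^{-1/2}$. Define $t>0$ by $\nu\kappa((l+t)^2-l^2)=x-x_+$, so that $t=O(\sqrt L)$. Map $g\in\Omega_T$ to $g+tf_T$. This multiplies the Gaussian density by $\exp(-(x-x_+)/(2\nu\kappa)+O(\sqrt L))$. It increases $X_\gamma$ by
$$2t\ip g{A_\gamma f_T}+t^2\ip{f_T}{A_\gamma f_T}=\begin{cases}x-x_++o(\kappa L)&\gamma\in T\\ o(\kappa L)&\gamma\text{ far from }T.\end{cases}$$
On the image of $\Omega_T$, therefore, some $\gamma\in T$ has $X_\gamma\ge x-2\eta x_+$, while every $\gamma$ far from $T$ has $X_\gamma\le(1+2\eta)x_+$. For small $\eta$ it follows that no point lies in more than $O(h^{-2\eta})$ of the images. Hence
$$\Pr\{\sup X\ge x-2\eta x_+\}\ge\exp\Big(-\frac{x-x_+}{2\nu\kappa}-3\eta L\Big).$$
This completes the proof of Theorem \ref{thm:exact}.
\end{proof}

\section{Phase-space concentration on the brightest segments}\label{sec:beam}

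The mass of the beam is found by varying its weight $s$ in Proposition \ref{prop:upper}.

\begin{proof}[Proof of Theorem \ref{thm:beam}]
Fix $s$ near $1$ and $\eta>0$. By Proposition \ref{prop:upper}(iii) with $y=0$ and the hypothesis on $\gamma_+$, with high probability
$$X_{\gamma_+}+(s-1)Q_{B_{\gamma_+}}\le(\mu(s)+\eta)\kappa L,\qquad X_{\gamma_+}\ge(\mu(1)-\eta)\kappa L.$$
So $(s-1)Q_{B_{\gamma_+}}\le(\mu(s)-\mu(1)+2\eta)\kappa L$. Take $\eta=(s-1)^2$ and let $s\to1$ from both sides. This shows that $Q_{B_{\gamma_+}}/(\kappa L)\to\mu'(1)=\nu-\nu^{-1}$ in probability.

By Proposition \ref{prop:upper}(ii) and the hypothesis on $\gamma_-$, with high probability $Q_{B_{\gamma_-}}=X_{\gamma_-}-Q_{H_{\gamma_-}}\le\eta\kappa L$. Both assertions follow, because $0\le\norm{u_\gamma}^2_{L^2(\gamma)}=Q_{B_\gamma}+o(\kappa L)$ uniformly in $\gamma$.
\end{proof}

\section{Technical Lemmata}\label{sec:tech}

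It remains to prove the deterministic estimates. Put $w=h^\beta$. For a segment $\gamma$ with direction $e$ define $R_\gamma:L^2(\rho)\to L^2(\gamma)$ by $R_\gamma\phi(x)=\int\phi(\xi)e^{\frac ih\ip x\xi}d\rho$. Then $M_\gamma$ is the matrix of $R_\gamma^*R_\gamma$, and $R_\gamma R_{\gamma'}^*$ has kernel $K(x-y)$. In particular $\lambda_*=\sup\norm{M_\gamma}$. Let
$$\Sigma_k=\{\xi:kh\le\ip\xi e<(k+1)h\},\qquad p_k=\rho(\Sigma_k).$$
Only $O(1/h)$ of the $p_k$ are non-zero. The first three lemmata do not assume isotropy.

\begin{lemma}\label{lem:size}
For any segment $\gamma\subset\R^n$ of length $|\gamma|\le2$,
$$\norm{R_\gamma}^2\lesssim\lambda,\qquad\int_\gamma|K|^2\lesssim V,\qquad\norm{M_\gamma}_2^2\lesssim|\gamma|V.$$
If $n=2$ and $\beta>0$, then also
$$\norm{R_\gamma(1-\chi_\gamma)}^2\lesssim\lambda L^{-1/2},\qquad\norm{M_\gamma-P_\gamma}\lesssim\lambda L^{-1/4},\qquad\Tr P_\gamma\lesssim\sqrt{wL}.$$
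The same bounds hold with $\rho_0$ in place of $\rho$.
\end{lemma}

\begin{proof}
Both measures give mass $O(h^n/w)$ to balls of radius $h$. The section of $\{||\xi|-1|\le2w\}$ by the hyperplane $\ip\xi e=t$ has measure $O(w)$ if $n\ge3$, and $O(w(|1-|t||+w)^{-1/2})$ if $n=2$. Therefore
\begin{equation}\label{slab}
p_k\lesssim h\quad(n\ge3),\qquad p_k\lesssim h\big(\big|1-|k|h\big|+w\big)^{-1/2}\quad(n=2).
\end{equation}
So $\max p_k\lesssim\lambda$ and $\sum p_k^2\lesssim V$. Now majorise the indicator of the parameter interval by a non-negative integrable function with compactly supported Fourier transform, and expand the square. This gives a form of Gallagher's inequality \cite{Ga},
\begin{equation}\label{sieve}
\norm{R_\gamma\phi}^2_{L^2(\gamma)}\lesssim\sum_k\Big(\int_{\Sigma_k}|\phi|\,d\rho\Big)^2\le\sum_kp_k\int_{\Sigma_k}|\phi|^2d\rho.
\end{equation}
The first bound follows. The second is the case $\phi=1$, and the third then follows from the double integral in \eqref{cov}.

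On the support of $1-\chi_\gamma$ we have $1-|\ip\xi e|\gtrsim wL$, so only slabs with $p_k\lesssim\lambda L^{-1/2}$ occur in \eqref{sieve}. This gives the fourth bound and hence the fifth. Finally the support of $\chi_\gamma$ has measure $O(\sqrt{wL})$.
\end{proof}

\begin{lemma}\label{lem:cont}
If the corresponding endpoints of two unit segments are within $\delta\le h$ of each other, then $\norm{M_\gamma-M_{\gamma'}}_2\lesssim\delta h^{-1}\sqrt V$. If $\gamma'$ is obtained by sliding $\gamma$ a distance $\delta\le1$ along its line, then $\norm{M_\gamma-M_{\gamma'}}_2\lesssim\sqrt{\delta V}$. The same bounds hold for $P$.
\end{lemma}

\begin{proof}
For the first claim put $\gamma_t=(1-t)\gamma+t\gamma'$, parametrised by $s\in[0,1]$, and differentiate $N^{-1}\int_0^1e^{\frac ih\ip{\gamma_t(s)}{\xi_k-\xi_j}}ds$ in $t$. We obtain $n$ terms. Each is an entrywise multiple, by factors of size at most $4/h$, of a matrix $N^{-1}\int a(s)e^{\frac ih\ip{\gamma_t(s)}{\xi_k-\xi_j}}ds$ with $|a|\le\delta$. The squared Hilbert--Schmidt norm of this matrix is $\iint a(s)a(s')|K(\gamma_t(s)-\gamma_t(s'))|^2\,ds\,ds'\lesssim\delta^2V$.

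In the second claim $M_\gamma-M_{\gamma'}$ is the difference of the matrices of two segments of length $\delta$. For $P$ note that $\norm{\chi_\gamma-\chi_{\gamma'}}$ is $O(\delta/h)$ in the first case and zero in the second.
\end{proof}

\begin{lemma}\label{lem:average}
Choose $\gamma\in\Gamma$ with midpoint uniform in $B_{1/2}$ and an independent uniform direction. Then the average of $\norm{A_\gamma}_2^2$ is $\gtrsim V$, the average of $\norm{A_\gamma}$ is $\gtrsim\lambda$, and the average of $A_\gamma$ is at most $C/N$ as a quadratic form.
\end{lemma}

\begin{proof}
Since $A_\gamma\ge\frac12M_\gamma\ge0$, the first two claims may be proved for $M_\gamma$. Its entries have modulus $\gtrsim1/N$ when $|\ip{\xi_j-\xi_k}e|\le h$, so
$$\norm{M_\gamma}_2^2\gtrsim(\rho\otimes\rho)\{|\ip{\xi-\xi'}e|\le h\}\ge\sum_kp_k^2\gtrsim h.$$
For $n=2$ the average over $e$ of the second expression is at least a constant times
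$$\iint\min\Big\{1,\frac h{|\xi-\xi'|}\Big\}\,d\rho\,d\rho\gtrsim h\sum_{\substack{r\text{ dyadic}\\ w\le r\le1}}r^{-1}(\rho\otimes\rho)\{|\xi-\xi'|\le r\}.$$
The shell is a union of $O(1/r)$ sets of diameter at most $r$. So each summand is $\gtrsim1$ by Cauchy--Schwarz, and the first claim follows.

Test $R_\gamma$ on $\mathbf 1_{\Sigma_k}e^{-\frac ih\ip{x_0}\xi}$, where $x_0$ is the midpoint of $\gamma$. This shows $\norm{M_\gamma}\gtrsim\max p_k\gtrsim h$. For $n=2$ the part of the shell where $|\ip\xi{e^\perp}|\le\sqrt w$ meets $O(w/h)$ slabs, and its $\rho$-measure has average $\gtrsim\sqrt w$. So $\max p_k$ has average $\gtrsim h/\sqrt w=\lambda$.

Finally, the average of arclength measure on $\gamma$ has a bounded density on $B_1$. By separation, $\int_{B_1}|\sum a_je^{\frac ih\ip x{\xi_j}}|^2dx\lesssim\sum|a_j|^2$, which gives the last claim.
\end{proof}

In the next two lemmata $\Lambda$ is isotropic and $\gamma,\gamma'$ are unit segments in $B_{3/2}$. Whenever $d$ appears we use the labels of Section \ref{sec:extreme} and assume $|\varphi-\varphi'|\le1$.

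\begin{lemma}\label{lem:cov}
\begin{enumerate}[(i)]
\item Let $n\ge3$ or $\beta=0$. Then $\cC(\gamma,\gamma)\sim v$. If $t<1$ is fixed and some point of $\gamma'$ is at distance $\gtrsim h^t$ from the line of $\gamma$, then $\cC(\gamma,\gamma')=o(v)$.
\item Let $n=2$ and $\beta>0$. Then
$$\cC(\gamma,\gamma')=4\kappa^2|I\cap I'|\log_+\frac{h^{1-\beta}}{d+h}+o(hL).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{iso}, Lemma \ref{lem:size} and Cauchy--Schwarz, replacing $K$ by $K_0$ changes $\cC$ by $o(V)$. For $y\in\gamma'$ let $\delta_y$ be the distance from $y$ to the line of $\gamma$.

(i) Here $K_0(x)=k_h(|x|/h)$, where $|k_h(s)|\lesssim(1+|s|)^{-1}$ by the decay of the Fourier transform of a sphere or ball. Also $k_h$ converges pointwise to the characteristic function of $f$. By dominated convergence and Plancherel,
$$\int_\gamma\int_\gamma K_0(x-y)^2=h\int_\R(1-h|s|)_+k_h(|s|)^2ds\sim2\pi h\int f^2.$$
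Moreover $\int_\gamma K_0(x-y)^2dl(x)\lesssim h(1+\delta_y/h)^{-1}$. As $\delta_y$ is the norm of an affine function of $y$, the hypothesis gives $\delta_y\ge h^{(1+t)/2}$ outside a subset of $\gamma'$ of length $o(1)$. This proves (i).

(ii) Put $\ell=h^{1-\beta}$ and $r=|x-y|$. We have $K_0(x-y)=\int J_0(r|\xi|/h)\,d\rho_0$, where the Bessel function $J_0$ satisfies
\begin{equation}\label{bessel}
J_0(z)=\sqrt{\frac2{\pi z}}\Big(\cos\big(z-\tfrac\pi4\big)+O(\min\{1,z^{-1}\})\Big).
\end{equation}
It follows that
\begin{equation}\label{Ksq}
K_0^2=\frac h{\pi r}\Big(1+\sin\frac{2r}h+O\Big(\frac r\ell+\frac hr\Big)\Big)\quad(h\le r\le\ell),\qquad K_0^2\lesssim\frac{h\ell^2}{r^3}\quad(0<r\le3).
\end{equation}
For $\beta<1$ and $r\ge\ell$ the second bound uses one integration by parts in $|\xi|$.

Fix $y$, put $s_y=\ip ye$, and write $r=(s^2+\delta_y^2)^{1/2}$ with $s\in I-s_y$. The ranges $r\le h$ and $r\ge\ell$, and the error terms in \eqref{Ksq}, contribute $O(h)$ to the integral in $s$. So does the sine. Indeed this is immediate where $|s|\le\delta_y+h$, and elsewhere $ds/r=\pm dr/|s|$, where $1/|s|\le1/h$ is monotone in $r$. Integrating the main term gives
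$$\int_\gamma K_0(x-y)^2dl(x)=\frac{2h}\pi\mathbf 1_I(s_y)\log_+\frac\ell{\delta_y+h}+O\Big(h+h\log_+\frac1{\operatorname{dist}(s_y,\partial I)}\Big).$$
Now integrate over the parameter $s'\in I'$ of $y$. The function $s_y=s'+O(d)$ is affine with slope at least $\cos1$. So the error integrates to $O(h)$, and $\{s_y\in I\}$ has measure $|I\cap I'|+O(d)$. The function
$$\delta_y=|p'\cos(\varphi'-\varphi)-p+s'\sin(\varphi'-\varphi)|$$
is the modulus of an affine function and has maximum $\asymp d$. Hence $\int_{I'}|\log((\delta_y+h)/(d+h))|\,ds'=O(1)$. Since $d\log_+(1/d)=O(1)$ and $2h/\pi=4\kappa^2$, the result follows.
\end{proof}

\begin{lemma}\label{lem:beam}
In the critical case $\nu\ge5/3$, and for fixed $\epsilon>0$:
\begin{enumerate}[(i)]
\item $\norm{M_\gamma}$ and $\norm{P_\gamma}$ are $(\nu+o(1))\kappa$;
\item $\norm{P_\gamma-P_{\gamma'}}=o(\kappa)$ if $I=I'$ and $d\lesssim h^{1/2+\epsilon}$;
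\item $\norm{P_\gamma P_{\gamma'}}=o(\kappa^2)$ if $d\gtrsim h^{1/2-\epsilon}$;
\item $\norm{B_\gamma}=(\nu/2+o(1))\kappa$ if $|p|\gtrsim h^{1/2-\epsilon}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal T$ be the operator with kernel $\Psi(s-t)$. It is compact and self-adjoint. Testing it on $e^{-is}$ gives
$$\nu\ge2\int\!\!\int_0^1\frac{1-t}{\sqrt t}\cos\big((1+\tau)t-\tfrac\pi4\big)\,dt\,d\varpi(\tau)\ge\sqrt2\int_0^{1/2}\frac{1-t}{\sqrt t}\,dt=\frac53,$$
because the cosine is positive throughout and is at least $2^{-1/2}$ for $t\le1/2$.

We use the following observation twice. If $S,S'$ are self-adjoint with norms $\nu+o(1)$ and $\norm{SS'}=o(1)$, then $\norm{S+S'}=\nu+o(1)$. The lower bound follows from $(S+S')S=S^2+o(1)$. The upper bound follows from $(S+S')^k=S^k+S'^k+o(1)$ on taking $k$ large.

By \eqref{iso}, replacing $\rho$ by $\rho_0$ changes $R_\gamma R_{\gamma'}^*$ by $o(\kappa)$ in Hilbert--Schmidt norm. We do so in (i) and (iii).

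(i) By \eqref{bessel} and \eqref{Psi},
$$\kappa^{-1}K_0(te)=e^{it/h}\Psi(t)+e^{-it/h}\overline{\Psi(t)}$$
up to an error $O(h^{1/2})$ in $L^1(-1,1)$. So $\kappa^{-1}R_\gamma R_\gamma^*=U\mathcal TU^*+U^*\overline{\mathcal T}U+o(1)$, where $U$ is multiplication by $e^{is/h}$. The product of the two main terms tends to zero in norm, since $U^{*2}\to0$ weakly and $\mathcal T,\overline{\mathcal T}$ are compact. The observation gives the claim for $M_\gamma$, and Lemma \ref{lem:size} gives it for $P_\gamma$.

(ii) As $\norm{\chi_\gamma-\chi_{\gamma'}}=o(1)$, it suffices to bound $\chi_\gamma(M_\gamma-M_{\gamma'})\chi_\gamma$. The support of $\chi_\gamma$ consists of two caps, each of diameter and $\rho$-measure $O(\sqrt{hL})$. The entries of $N(M_\gamma-M_{\gamma'})$ are $O(d\sqrt{hL}/h)$ for momenta in the same cap, and $O(h)$ for momenta in opposite caps. So the Hilbert--Schmidt norm is $O(\sqrt{hL}\,(h^\epsilon\sqrt L+h))=o(\kappa)$.

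(iii) By Lemma \ref{lem:size} it suffices to show $\norm{R_\gamma R_{\gamma'}^*}=o(\kappa)$. By the same lemma for $\rho_0$ we may insert both cut-offs. This leaves the kernel $\int\chi_\gamma\chi_{\gamma'}e^{\frac ih\ip{x-y}\xi}d\rho_0$, which vanishes unless $|\varphi-\varphi'|\lesssim\sqrt{hL}$. In that case $|p-p'|\gtrsim h^{1/2-\epsilon}$, so the angular derivative of $\ip{x-y}\xi$ has modulus $\gtrsim h^{1/2-\epsilon}$ on the support. The second derivative is $O(1)$, the support has angular length $O(\sqrt{hL})$, and the amplitude has bounded variation. One integration by parts bounds the kernel by $O(h^{1/2+\epsilon})$.

(iv) Apply the observation to $P_\gamma/\kappa$ and $P_{-\gamma}/\kappa$, using (i) and (iii).
\end{proof}

For the last lemma recall that a spherical $t$-design is a finite subset of the sphere over which every polynomial of degree at most $t$ has its spherical average. By \cite{BRV} there are $t$-designs in $\S^{n-1}$ with $\asymp t^{n-1}$ points and separation $\gtrsim1/t$.

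\begin{lemma}\label{lem:examples}
The following sets are isotropic.
\begin{enumerate}[(i)]
\item For $\beta<1$, the points of $h\Z^n$ in the shell.
\item For $\beta=1$ and $\varpi=\delta_0$, a design as above with $t=\lceil10/h\rceil$.
\item In the critical case with $\varpi=\delta_0$, any $\lceil6/h\rceil$ equally spaced points of $\S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $a(x)=\prod_i\frac{\sin(x_i/2)}{x_i/2}$, which is bounded below on $B_3$. Then $aK$ is the transform of normalised Lebesgue measure on the union of the cubes $\xi_j+[-h/2,h/2]^n$. This union differs from the shell only within $O(h)$ of the boundary. So $aK-K_0$ is the transform of a signed measure dominated by $Ch^{1-\beta}(\rho_0+\rho_1)$, where $\rho_1$ is normalised Lebesgue measure on that boundary layer. The proof of Lemma \ref{lem:size} applies to the layer around each boundary sphere, and gives $\int_\gamma|aK-K_0|^2\lesssim h^{2-2\beta}hL=o(h)$. Also $|(1-a)K_0|^2\lesssim|x|^4K_0^2=o(h)$ on $B_3$, by the pointwise bounds in the proof of Lemma \ref{lem:cov}.

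(ii) Taylor expansion of the exponential gives $|K-K_0|\le2(3/h)^{t+1}/(t+1)!\le2(3e/10)^{t+1}$ on $B_3$.

(iii) The Jacobi--Anger expansion gives $|K-K_0|\le2\sum_{l\ge1}|J_{lN}(|x|/h)|$. On $B_3$ the bound $|J_k(z)|\le(ez/2k)^k$ shows that this is $O((e/4)^N)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} L.-P. Arguin and F. Ouimet. Extremes of the two-dimensional Gaussian free field with scale-dependent variance. arXiv:1508.06253.

\bibitem{Be} M. V. Berry. Regular and irregular semiclassical wavefunctions. \emph{J. Phys. A}, 10:2083--2091, 1977.

\bibitem{BRV} A. Bondarenko, D. Radchenko and M. Viazovska. Well-separated spherical designs. \emph{Constr. Approx.}, 41:93--112, 2015.

\bibitem{BK} A. Bovier and I. Kurkova. Derrida's generalized random energy models 2: models with continuous hierarchies. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 40:481--495, 2004.

\bibitem{Ch} S. Chatterjee. An error bound in the Sudakov--Fernique inequality. arXiv:math/0510424.

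\bibitem{dCI} M. de Courcy-Ireland. Shrinking scale equidistribution for monochromatic random waves on compact manifolds. arXiv:1902.05271.

\bibitem{Es} S. Eswarathasan. Expected values of eigenfunction periods. arXiv:1401.1710.

\bibitem{Ga} P. X. Gallagher. A large sieve density estimate near $\sigma=1$. \emph{Invent. Math.}, 11:329--339, 1970.

\bibitem{GPS} L. Gass, G. Peccati and M. Stecconi. Scars in random waves and the FGF$(\frac12)$ universality class. arXiv:2606.07842.

\bibitem{HT} X. Han and M. Tacy. Equidistribution of random waves on small balls. arXiv:1611.05983.

\bibitem{Ko} Y. Koike. Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data. arXiv:1709.00353.

\bibitem{La} R. Lata\l a. Estimates of moments and tails of Gaussian chaoses. \emph{Ann. Probab.}, 34:2315--2331, 2006.

\bibitem{NPV} I. Nourdin, G. Peccati and F. Viens. Comparison inequalities on Wiener space. arXiv:1306.2430.

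\bibitem{OGH} P. O'Connor, J. Gehlen and E. J. Heller. Properties of random superpositions of plane waves. \emph{Phys. Rev. Lett.}, 58:1296, 1987.

\bibitem{Ta} M. Tacy. Filament structure of random waves. arXiv:2105.11086.

\end{thebibliography}

\end{document}
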